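\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand\KK{{\mathbb K}}
\newcommand\RR{{\mathbb R}}

\title{Exponential rarity of tropical order types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the number of order types of $n$ points in $\RR^d$ with the number that can be realised tropically.
Allamigeon, Chen, Gaubert and Goaoc showed that both numbers are $n^{d^2n+o(n)}$ at first order in the exponent, and left open whether they differ by an exponential factor.
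We prove that, in every dimension $d \geq 2$, the tropical growth constant is strictly smaller than the real one, and that the ratio of the two counts is exponential for all $n$ outside a set of arbitrarily small density.
Both results extend to configurations of Hahn series in which each point shares leading exponents with boundedly many others.
\end{abstract}

\section{Introduction}

The order type of a sequence of points in $\RR^d$ records the orientation of every simplex that the points span.
One way to construct order types is to take points whose coordinates are signed monomials $\pm t^{g}$ with generic exponents, and to let $t$ tend to infinity.
Each orientation is then the sign of one dominant term of a determinant, and can be read off from an optimal assignment problem.
The order types obtained in this way are called \emph{tropical}.

Tropical linear programs are equivalent to mean-payoff games~\cite{AGG}, and combinatorial pivoting rules for linear programs transfer to these games~\cite{ABGJ}.
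With this in mind, Allamigeon, Chen, Gaubert and Goaoc~\cite{ACGG} proposed to compare the expressive power of the two problems by counting real and tropical order types.
They found that the logarithms of the two counts are asymptotically equal, and pointed out that this leaves room for an exponential ratio.
The purpose of this article is to show that there is an exponential gap.

\subsection{Our results}

Fix $d \geq 2$.
Let $R_n$ be the number of labelled order types of $n$ points in general position in $\RR^d$, and let $T_n$ be the number of these that are tropical.
It is classical that $R_n = 2^{\pm O(n)} n^{d^2 n}$~\cite{GP,Alon}, while \cite{ACGG} gives
\begin{equation}\label{eq:known}
2^{-O(n)}(\log n)^{-d^2n}\, n^{d^2n} \;\leq\; T_n \;\leq\; 2^{dn+O(1)}(d!)^{-(d+1)n}\, n^{d^2 n} \, .
\end{equation}

We work with a larger class than the tropical order types.
Call two points over the field of real Hahn series \emph{tied} if some ratio of two homogeneous coordinates has the same leading exponent at both.
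Let $S_n^\Delta$ count the order types that have a realisation in which each point is tied to at most $\Delta$ others (Definition~\ref{def:separated}).
The coefficients and the lower order terms are arbitrary, and we have $T_n \leq S^0_n \leq S^1_n \leq \dots \leq R_n$.
Our first main theorem separates the growth constants.

\begin{theorem*}[\ref{thm:constants}]
For all $d \geq 2$ and $\Delta \geq 0$,
\[
\limsup_{n \to \infty} \frac{T_n^{1/n}}{n^{d^2}} \;\leq\; \limsup_{n \to \infty} \frac{(S_n^\Delta)^{1/n}}{n^{d^2}} \;<\; \limsup_{n \to \infty} \frac{R_n^{1/n}}{n^{d^2}} \;<\; \infty \, .
\]
\end{theorem*}

Our second main theorem compares the counts at the same value of $n$.

\begin{theorem*}[\ref{thm:density}]
For all $d \geq 2$, $\Delta \geq 0$ and $\delta > 0$ there is $c > 0$ such that, for every sufficiently large $N$, the inequality
\[
T_n \;\leq\; S_n^\Delta \;\leq\; e^{-cn} R_n
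\]
holds for all but at most $\delta N$ of the integers $N \leq n < 2N$.
\end{theorem*}

By~\eqref{eq:known} we have $\log(R_n/T_n) = O(n \log\log n)$, so the exponent is correct up to a factor $O(\log\log n)$.
The hypothesis $d \geq 2$ is needed, as every order type on the line is tropical.
We do \emph{not} prove the last inequality for every large $n$.
That would follow if $R_n^{1/n}/n^{d^2}$ converges (Corollary~\ref{cor:all+n}).

The proofs do not estimate either growth constant.
A new point can be added to a configuration of $m$ points near any of roughly $m^{d^2}$ vertices of the arrangement of spanned hyperplanes.
We show that at a positive proportion of these vertices a cancellation of leading terms takes place, and that this cancellation is visible in the signs of minors.
If $k$ points are added at such vertices and the labels are shuffled, the new points can therefore still be identified, up to $2^{O(k)}$ possibilities.
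The shuffling then contributes a factor $(m/k)^k$, which outweighs every factor $2^{O(k)}$ once $k/m$ is small.

\subsection{Related work}

The order of magnitude of $R_n$ comes from work of Goodman and Pollack~\cite{GP} and Alon~\cite{Alon}, together with Warren's bound on sign patterns~\cite{Warren}.
Adding points in the cells of the arrangement of spanned hyperplanes is the method of~\cite{GP}, and adding many points at once to a fixed configuration is used in~\cite{ACGG}.
The combinatorial data underlying a tropical order type is a coherent matching field, in the sense of Sturmfels and Zelevinsky~\cite{SZ}.

The earlier results separating the two classes concern small planar configurations.
As reported in~\cite{ACGG}, every uniform oriented matroid of rank three on at most eight elements is tropically realisable, and an enumeration by Allamigeon and Chen finds realisable ones on nine elements that are not.
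One forbidden configuration does not directly give a gap in the counts, since inserting it as a small cluster loses a power of $n$.

Showing that a class is exponentially rare by inserting a small linear number of recognisable patterns is an idea of Kesten~\cite{Kesten} for self-avoiding walks, and it was used for maps by Bender, Gao and Richmond~\cite{BGR}.
Our task is to find a pattern whose insertion costs only a constant factor per point.
We use Ramsey's theorem to pass to rapidly increasing sequences, as in work of Bukh, Loh and Nivasch~\cite{BLN} and P\'or~\cite{Por} on Tverberg partitions.
The pattern itself comes from the fact that sufficiently dominant $2 \times 2$ minors force total positivity; see~\cite{KV} for a sharp version over the reals.

\subsection{Structure of the paper}

Section~\ref{sec:order+types} sets up order types over Hahn series and collects the counting bounds that we need.
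In Section~\ref{sec:defects} we introduce defects, the sign patterns that detect cancellation, and show that they occur at many vertices.
Section~\ref{sec:gap} contains the insertion inequality (Proposition~\ref{prop:insertion}) and the proofs of the two main theorems.
Section~\ref{sec:questions} lists two problems that remain open.

\section{Order types}\label{sec:order+types}

In this section, we define the classes of order types that we count and recall the bounds on $R_n$.

Let $\KK$ be the field of real Hahn series $x = \sum_{g \in \RR} c_g t^g$, with the convention that every non-empty subset of the support has a largest element.
For $x \neq 0$, the largest exponent in the support is the \emph{degree} $\deg x$, and the corresponding term is the \emph{leading term}.
The sign of $x$ is the sign of its leading coefficient, and with this order $\KK$ is real closed.
For non-zero $x,y$ we write
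\[
x \ll y \ \text{ if } \deg x < \deg y \, , \qquad x \sim y \ \text{ if $x$ and $y$ have the same leading term.}
\]
An element is \emph{infinitesimal} if it is zero or has negative degree.
If one summand of a finite sum has larger degree than all the others, then the sum has the same leading term as that summand.

We give $\KK$ the order topology.
Sign and degree are locally constant on $\KK \setminus \{0\}$, and a non-zero polynomial cannot vanish on a non-empty open subset of $\KK^N$.

We write a \emph{point} of $\KK^d$ as a column vector $x = (x_0, x_1, \dots, x_d)$ with $x_0 = 1$.
A \emph{configuration} of $n$ labelled points is thus a $(d+1) \times n$ matrix.
If all of its maximal minors are non-zero, the list of their signs is its \emph{order type}.
By the Tarski--Seidenberg principle~\cite[Chapter 5]{BCR}, the same order types occur over $\KK$ and over $\RR$, so there are $R_n$ of them.
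For $0 \leq n \leq d$ we have $R_n = 1$.

\subsection{Tropical and separated order types}

\begin{definition}
An order type is \emph{tropical} if it is realised by a configuration with entries $\pm t^g$ in which the expansion of each maximal minor has a unique term of largest degree.
\end{definition}

\begin{definition}\label{def:separated}
Two distinct points $x,y$ with non-zero coordinates are \emph{tied} if
\[
\deg (x_i/x_j) = \deg (y_i/y_j) \quad \text{for some } 0 \leq i < j \leq d \, .
\]
A configuration with non-zero entries is \emph{$\Delta$-separated} if each of its points is tied to at most $\Delta$ of the others.
We denote by $S_n^\Delta$ the number of order types of $\Delta$-separated configurations of $n$ points.
\end{definition}

Having a unique term of largest degree is an open condition on the exponents.
A small generic change of the exponents in rows $1, \dots, d$ therefore removes all ties from a tropical realisation and keeps its order type.
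Hence $1 \leq T_n \leq S_n^0 \leq S^\Delta_n$.

\subsection{Framed types}

It will be convenient to record the signs of the smaller minors as well.

\begin{definition}
If all square minors of a configuration are non-zero, the list of their signs is its \emph{framed type}.
We denote by $F_n$ the number of framed types of $n$ points.
\end{definition}

\begin{lemma}\label{lem:frame}
We have $F_n \leq R_{n+d+1}$.
\end{lemma}
\begin{proof}
Take a realisation of a framed type and append the standard basis vectors $e_0, \dots, e_d$ as columns.
Up to fixed signs, the maximal minors of the new matrix are the square minors of the old one, together with $1$.
They are non-zero, so their signs do not change if we replace $e_i$ by $e_i + \eta e_0$ for $1 \leq i \leq d$, where $\eta > 0$ is small enough.
Dividing these $d$ columns by $\eta$ gives a configuration of $n+d+1$ points whose order type determines the framed type.
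\end{proof}

\subsection{Bundles and their cells}

Consider a configuration of $m$ points.
For a set $A$ of $d$ of its points, let $h_A$ be the linear form $x \mapsto \det(A,x)$, which defines the hyperplane spanned by $A$.
A \emph{cell} is a non-empty subset of $\KK^d$ obtained by prescribing a non-zero sign for every $h_A$.
Adding a point in two different cells produces two different order types.

\begin{definition}
A \emph{bundle} is a set $B = \{B_1, \dots, B_d\}$ of $d$ pairwise disjoint sets of $d$ points each.
Its \emph{support} is $B_1 \cup \dots \cup B_d$.
The configuration is \emph{generic} if its square minors are non-zero and, for every bundle $B$, the hyperplanes spanned by $B_1, \dots, B_d$ meet in a single point $v(B) \in \KK^d$ that lies on no other spanned hyperplane.
We call $v(B)$ the \emph{vertex} of $B$.
\end{definition}

\begin{lemma}\label{lem:generic}
Generic configurations are dense.
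In particular, every order type counted by $S_m^\Delta$ has a generic $\Delta$-separated realisation.
\end{lemma}
\begin{proof}
Square minors are non-zero polynomials in the coordinates.
It remains to show the same for the determinants of the two systems of linear forms
\[
(x_0, h_{B_1}, \dots, h_{B_d}) \qquad \text{and} \qquad (h_A, h_{B_1}, \dots, h_{B_d}) \, ,
\]
where $B$ is a bundle and $A \notin B$ is a set of $d$ points.
Restrict to the configurations in which $B_j$ lies in the hyperplane $x_j = 0$ for each $j$.
For a general such configuration, $h_{B_j}$ is a non-zero multiple of $x_j$.
The first determinant is then non-zero, and the second is non-zero as soon as the points of $A$ are linearly independent in $\KK^d$.

Each point of $A$ is allowed to equal at least $d-1$ of the standard basis vectors of $\KK^d$.
As $A \notin B$, every basis vector is allowed for some point of $A$.
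By Hall's theorem, the points of $A$ may be taken to be distinct basis vectors, so they are independent for a general configuration of the restricted form.

The last claim holds because the order type and the ties are locally constant.
\end{proof}

The next lemma is the usual count of the cells of an arrangement by their lowest vertices.

\begin{lemma}\label{lem:cells}
For a generic configuration, there is an injective map $B \mapsto C(B)$ from bundles to cells such that $v(B)$ lies in the closure of $C(B)$.
\end{lemma}
\begin{proof}
Choose a linear function $\lambda$ on $\KK^d$ such that, for every bundle $B$, all coefficients in the expansion
\[
\lambda - \lambda(v(B)) = c_1 h_{B_1} + \dots + c_d h_{B_d}
\]
are non-zero.
No further spanned hyperplane passes through $v(B)$.
Hence the points near $v(B)$ with $c_jh_{B_j} > 0$ for all $j$ lie in one cell, which we call $C(B)$.
The vertex $v(B)$ is the unique minimiser of $\lambda$ on the closure of $C(B)$.
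So $C(B)$ determines $v(B)$, and by genericity $v(B)$ determines $B$.
\end{proof}

From now on we fix $d \geq 2$ and $\Delta \geq 0$, and all constants may depend on both.
We normalise the counts by setting
\[
\rho_n = \log \frac{R_n}{(n!)^{d^2}} \, , \qquad \sigma_n = \log \frac{S_n^\Delta}{(n!)^{d^2}} \, .
\]

\begin{lemma}[cf.~\cite{GP}]\label{lem:bounds}
There is a constant $A > 0$ such that $\rho_n \leq An$ and $\rho_{n+1} \geq \rho_n - A$ for all $n \geq 0$.
\end{lemma}
\begin{proof}
Warren's theorem~\cite{Warren} states that $M$ real polynomials of degree at most $D$ in $V \leq M$ variables take at most $(4eDM/V)^V$ patterns of non-zero signs.
For $n \geq 2$ we apply it to the maximal minors, repeated as needed, with $M = n^{d+1}$, $D = d$ and $V = dn$.
This gives $R_n \leq (4e)^{dn} n^{d^2n}$, and the first bound follows from $n^n \leq e^n n!$.

A configuration of $n$ points has at least $\binom{n}{d^2}$ bundles.
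By Lemmas~\ref{lem:generic} and~\ref{lem:cells}, we get $R_{n+1} \geq \max\{1, \binom{n}{d^2}\}R_n$, which implies the second bound.
\end{proof}

\section{Defects}\label{sec:defects}

In this section, we describe a pattern of signs that can only occur in the presence of a tie.
We then show that every large $\Delta$-separated configuration has many vertices that produce this pattern.

\begin{definition}
Let $x,y,z$ be three points of the same open orthant.
They form a \emph{defect} if, for some ordering of the points and some ordered choice of three of the $d+1$ coordinates, the resulting $3 \times 3$ matrix of absolute values has all its $2 \times 2$ minors positive and its determinant negative.
\end{definition}

Forming a defect is an open condition.
As the three points lie in one orthant, taking absolute values only changes the signs of whole rows.
Consequently, the framed type of a configuration determines which of its triples are defects.

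\begin{lemma}\label{lem:dominance}
Let $(w_{ia})$ be a square matrix with positive entries such that $w_{ib}w_{ja} \ll w_{ia}w_{jb}$ whenever $i < j$ and $a < b$.
Then $\det (w_{ia}) \sim \prod_i w_{ii}$.
\end{lemma}
\begin{proof}
A permutation other than the identity has an inversion, and swapping the two inverted values increases the degree of the corresponding term.
So the diagonal term is the only one of largest degree.
\end{proof}

\begin{corollary}\label{cor:defect+tie}
Every defect contains two points that are tied.
\end{corollary}
\begin{proof}
Otherwise, the two terms of each $2 \times 2$ minor of the matrix in the definition have different degrees.
As these minors are positive, Lemma~\ref{lem:dominance} applies and shows that the determinant is positive.
\end{proof}

\begin{example}\label{ex:parabola}
Let $d = 2$ and consider the five points $c, a, a', q, b$ of the form $(1,u,u^2)$ with $u = 1, t, t^2, t^3, t^4$ respectively.
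No two of them are tied.
The lines $ab$ and $ca'$ meet at the point
\[
p = (1, \; t + t^{-1} + \cdots, \; t^3 + \cdots) \, ,
\]
which is tied to $a$.
Both $x_1/x_0$ and $x_2/x_1$ increase along $a,p,q$, so the matrix with these columns has positive $2 \times 2$ minors.
However, $p$ lies on the chord $ab$ and $q$ lies on the arc of the parabola below it, so $\det(a,p,q) < 0$.
Thus $a,p,q$ form a defect.
\end{example}

\subsection{Defects at vertices}

We now extend Example~\ref{ex:parabola} to all dimensions.
For a vector $x \in \KK^{d+1}$ with positive entries, write $r_i(x) = x_i/x_{i-1}$ for $1 \leq i \leq d$.

\begin{definition}
A sequence of points $x^1 \prec x^2 \prec \dots \prec x^L$ is a \emph{chain} if, after applying the same permutation and sign changes to the $d+1$ coordinates of every point, all entries are positive and
\[
r_i(x^1) \ll r_i(x^2) \ll \dots \ll r_i(x^L) \qquad \text{for all } 1 \leq i \leq d \, .
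\]
\end{definition}

\begin{lemma}\label{lem:ramsey}
For every $L$ there is $K \geq L$ such that any $K$ points of a $\Delta$-separated configuration contain a chain of length $L$.
\end{lemma}
\begin{proof}
Among $K$ points, at least $K/(2^d(\Delta+1))$ lie in a common orthant and have no ties between them.
If $x,y$ are two of these and $x$ has the smaller label, then the elements $y_0/x_0, \dots, y_d/x_d$ have distinct degrees.
Colour the pair by the permutation that sorts these degrees increasingly.
For large $K$, Ramsey's theorem gives $L$ points all of whose pairs have the same colour.
After applying this permutation and making the entries positive, we have $y_{i-1}/x_{i-1} \ll y_i/x_i$ for each such pair, which means $r_i(x) \ll r_i(y)$.
\end{proof}

\begin{proposition}\label{prop:vertex}
Let $a^1 \prec \dots \prec a^d \prec q$ be points of a chain in a generic configuration.
Let $B = \{B_1, \dots, B_d\}$ be a bundle such that each $B_j$ consists of $a^j$, of $j-1$ points of the chain that precede $a^1$, and of $d-j$ points of the chain that follow $q$.
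Then $a^1$, $v(B)$ and $q$ form a defect.
\end{proposition}
\begin{proof}
We use the coordinates in the definition of a chain, and treat points as vectors up to positive scaling.
Let $M^j_i$ be the minor of the matrix with columns $B_j$, in chain order, that omits row $i$.
The hyperplane spanned by $B_j$ has equation
\begin{equation}\label{eq:hyperplane}
\sum_{i=0}^d (-1)^i M^j_i x_i = 0 \, .
\end{equation}
By Lemma~\ref{lem:dominance}, each $M^j_i$ has the same leading term as its diagonal product.
Hence $M^j_i > 0$, and
\[
\mu^j_i := M^j_{i-1}/M^j_i \;\sim\; r_i(\text{the $i$-th point of } B_j) \qquad \text{for } 1 \leq i \leq d \, .
\]
The positions of these points in the chain give
\begin{equation}\label{eq:mu}
\mu^i_i \sim r_i(a^i) \, , \qquad \mu^j_i \ll \mu^i_i \ \text{ for } i < j \, , \qquad \mu^i_i \ll r_i(q) \ll \mu^j_i \ \text{ for } i > j \, .
\end{equation}

We first locate the vertex.
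Let $p^*$ be a positive vector with $r_i(p^*) = \mu_i^i$ for all $i$.
The quotient of $M^j_ip^*_i$ by $M^j_{i-1}p^*_{i-1}$ equals $\mu^i_i/\mu^j_i$.
By~\eqref{eq:mu}, the terms $M^j_ip^*_i$ with $i = j-1$ and $i = j$ are equal, and all the others have smaller degree.
Substitute $x_i = p_i^*y_i$ in~\eqref{eq:hyperplane} and divide by $\pm M^j_jp^*_j$.
The $d$ equations become
\[
y_{j-1} - y_j + (\text{a linear form with infinitesimal coefficients}) = 0 \, , \qquad 1 \leq j \leq d \, .
\]
By Cramer's rule, they have a unique solution with $y_0 = 1$, and it satisfies $y_i \sim 1$ for all $i$.
Thus $v(B)$ is represented by a positive vector $p$ with
\[
r_i(p) \sim r_i(a^i) \qquad \text{for } 1 \leq i \leq d \, .
\]
In particular, $v(B)$ lies in the same orthant as the chain.

Next we measure the cancellation between $a := a^1$ and $p$.
For $x \in \{a,p,q\}$, scale the coordinates $(x_0,x_1,x_2)$ to $(u_x, 1, w_x)$, so that $u_x = 1/r_1(x)$ and $w_x = r_2(x)$.
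Writing $\mu_i = \mu^1_i$, we have
\[
u_q \ll u_p \sim u_a \sim 1/\mu_1 \, , \qquad w_a \ll w_p \ll w_q \ll \mu_2 \, .
\]
Both $a$ and $p$ satisfy~\eqref{eq:hyperplane} with $j=1$.
Dividing that equation by $M^1_1x_1$, we find for $x \in \{a,p\}$ that
\[
\mu_1 u_x = 1 - \theta_x \, , \qquad \text{where } \ \theta_x = \sum_{i=2}^d (-1)^i \, \frac{r_2(x)}{\mu_2} \cdots \frac{r_i(x)}{\mu_i} \, .
\]
For these two points $r_i(x) \ll \mu_i$ whenever $i \geq 2$, so $\theta_x \sim w_x/\mu_2$.
It follows that
\[
u_a - u_p \;=\; \frac{\theta_p - \theta_a}{\mu_1} \;\sim\; \frac{u_aw_p}{\mu_2} \;>\; 0 \, .
\]
So $u_x$ decreases and $w_x$ increases along $a,p,q$, and all $2 \times 2$ minors of the matrix below are positive.
Its determinant is
\[
\det \begin{pmatrix} u_a & u_p & u_q \\ 1 & 1 & 1 \\ w_a & w_p & w_q \end{pmatrix}
= (u_a - u_p)(w_q - w_a) - (u_a - u_q)(w_p - w_a) \, .
\]
The first product is $\sim u_aw_p \cdot w_q/\mu_2$ and the second is $\sim u_aw_p$.
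Since $w_q \ll \mu_2$, the determinant is negative.
\end{proof}

\subsection{Stars}

When $\Delta > 0$, a configuration may have defects before any point is added.
To make the new points stand out, we attach more than $\Delta$ of them to the same old point.
For the rest of the article, put
\[
s = \Delta + 1 \, , \qquad \ell = 1 + s(d^2-1) \, .
\]
The tropical case corresponds to $s = 1$.

\begin{definition}
A \emph{star} in a generic configuration consists of a point $a$, called its \emph{centre}, and a set of $s$ bundles whose supports all contain $a$ and are otherwise disjoint.
Its \emph{support} is the union of these supports, and has $\ell$ points.
A point $q$ of the configuration is a \emph{witness} of the star if $a, v(B), q$ form a defect for each of its bundles $B$.
\end{definition}

A star can be specified by listing its centre and then the other points of each bundle in a suitable order.
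Hence a configuration of $m$ points has at most $m^\ell$ stars, and any given point is in the support of at most $\ell m^{\ell-1}$ of them.

\begin{proposition}\label{prop:rich}
There are constants $K$ and $0 < \gamma < 1$ such that every generic $\Delta$-separated configuration of $m \geq K$ points has at least $\gamma m^\ell$ stars with at least $\gamma m$ witnesses each.
\end{proposition}
\begin{proof}
Cut a chain of length $\ell+1$ into five consecutive parts, of sizes
\[
s\tbinom{d}{2} \, , \qquad 1 \, , \qquad s(d-1) \, , \qquad 1 \, , \qquad s\tbinom{d}{2} \, .
\]
Call the two single points $a$ and $q$, in this order, and divide each of the other three parts into $s$ equal shares.
Together with $a^1 = a$, one share of each part is exactly what is needed to build a bundle as in Proposition~\ref{prop:vertex}.
So the chain consists of the support of a star with centre $a$ and a witness $q$ of that star.

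Take $K$ from Lemma~\ref{lem:ramsey} with $L = \ell+1$.
Every set of $K$ points contains a chain of length $\ell+1$, and each such chain lies in $\binom{m-\ell-1}{K-\ell-1}$ of these sets.
The number of pairs formed by a star and one of its witnesses is therefore at least
\[
\binom{m}{K} \Big/ \binom{m-\ell-1}{K-\ell-1} \;=\; \binom{m}{\ell+1} \Big/ \binom{K}{\ell+1} \;\geq\; \Big(\frac{m}{K}\Big)^{\ell+1} \;=\; 2\gamma m^{\ell+1} \, ,
\]
where $\gamma = \frac12 K^{-\ell-1}$.
The stars with fewer than $\gamma m$ witnesses account for at most $\gamma m^{\ell+1}$ pairs.
Each remaining star accounts for at most $m$ pairs, so there are at least $\gamma m^\ell$ of them.
\end{proof}

We call a star with at least $\gamma m$ witnesses \emph{rich}.

\section{The exponential gap}\label{sec:gap}

In this section, we insert points at the vertices of rich stars and count the resulting framed types.
Both main theorems follow from the inequality obtained in this way.

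\subsection{The insertion inequality}

\begin{proposition}\label{prop:insertion}
There are constants $\beta, \varepsilon_0 > 0$ such that, for all sufficiently large $m$ and all integers $1 \leq k \leq \varepsilon_0 m$,
\[
R_{m+sk+d+1} \;\geq\; \Big(\frac{\beta m}{k}\Big)^{k} \, m^{d^2sk} \, S_m^\Delta \, .
\]
\end{proposition}
\begin{proof}
Take $K$ and $\gamma$ from Proposition~\ref{prop:rich}, and set
\[
\varepsilon_0 = \frac{\gamma}{2\ell^2} \, , \qquad D = \binom{d+1}{2}(\Delta+1) \, , \qquad n = m+sk \, .
\]
We assume that $m \geq K$ and $m > 4D/\gamma$.
As $s \leq \ell$, we then have
\begin{equation}\label{eq:small}
2D + sk < \gamma m \, .
\end{equation}
For each order type counted by $S_m^\Delta$, fix a generic $\Delta$-separated realisation and a map $B \mapsto C(B)$ as in Lemma~\ref{lem:cells}.
We refer to the points of this realisation as \emph{old}.

\medskip\noindent\emph{The construction.}
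We make three choices:
\begin{enumerate}
\item an order type counted by $S_m^\Delta$;
\item a sequence of $k$ rich stars of its realisation, with pairwise disjoint supports;
\item an injective assignment of labels from $\{1, \dots, n\}$ to the $sk$ bundles of these stars.
\end{enumerate}
When the stars are picked one after another, fewer than $k\ell$ points are already in use at each step.
These exclude at most $k\ell^2m^{\ell-1} \leq \gamma m^\ell/2$ rich stars.
The total number of choices is thus at least
\begin{equation}\label{eq:choices}
S_m^\Delta \cdot \big(\gamma m^\ell/2\big)^k \cdot m^{sk} \, .
\end{equation}

For each of the $sk$ bundles $B$, we add a \emph{new} point $p_B \in C(B)$ and give it the label of $B$.
Let $a$ be the centre of the star containing $B$.
We take $p_B$ so close to $v(B)$ that $a,p_B,q$ form a defect for every witness $q$ of that star.
This confines each $p_B$ to a non-empty open set, so we can also arrange that all square minors of the enlarged configuration are non-zero.
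The old points receive the unused labels, in their original order.
In this way, each choice yields a framed type of $n$ points.
We now bound the number of choices that yield the same one.

\medskip\noindent\emph{Recognising the new points.}
Old points at which a given coordinate ratio has the same degree are pairwise tied, so there are at most $\Delta+1$ of them.
Hence every point, old or new, is tied to at most $D$ old points.

Call two points of the enlarged configuration \emph{linked} if they lie together in at least $\gamma m$ defects.
We claim that linked points are tied.
Indeed, suppose that $x$ and $y$ are not tied.
By Corollary~\ref{cor:defect+tie}, the third point of any defect containing them is tied to $x$ or to $y$.
There are at most $2D + sk$ such points, so $x$ and $y$ are not linked by~\eqref{eq:small}.

Call a point a \emph{hub} if it is linked to at least $s$ points, and let $Z$ be the set of labels of the points that are linked to a hub.
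The set $Z$ is determined by the framed type.
As the chosen stars are rich, each new point is linked to the centre of its star, and this centre is a hub.
So $Z$ contains the labels of all new points.

An old hub is tied to at least $\Delta+1$ points, so it is tied to a new point.
There are therefore at most $Dsk$ old hubs, and at most $(1+D)sk$ hubs in all.
Each hub is linked to at most $D$ old points.
This gives
\[
|Z| \;\leq\; sk + D(1+D)sk \;=\; Ek \, , \qquad \text{where } E = s(1+D+D^2) \, .
\]
Given the framed type, there are thus at most $2^{Ek}$ possibilities for the set of labels of the new points.

\medskip\noindent\emph{Recovering the choices.}
Suppose that this set of labels is known.
Restricting the framed type to the other labels gives the order type of the old points, and hence its fixed realisation.
For each new point, the signs of the maximal minors that it forms with old points give its cell, and hence its bundle.
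Two of these bundles belong to the same star exactly when their supports meet.
Only the order of the $k$ stars and their centres remain to be specified, and this can be done in at most $k!\,d^{2k}$ ways.

Dividing~\eqref{eq:choices} by $2^{Ek}k!\,d^{2k}$, and using $k! \leq k^k$ and $\ell + s = d^2s+1$, we obtain
\[
F_n \;\geq\; \Big(\frac{\beta m}{k}\Big)^{k} \, m^{d^2sk} \, S_m^\Delta \, , \qquad \text{where } \beta = \frac{\gamma}{2^{E+1}d^2} \, .
\]
Lemma~\ref{lem:frame} completes the proof.
\end{proof}

\begin{corollary}\label{cor:normalised}
After increasing the constant $A$ of Lemma~\ref{lem:bounds}, we have
\[
\rho_{m+sk+d+1} \;\geq\; \sigma_m + k \log\frac{m}{k} - Ak - A \log m
\]
for all sufficiently large $m$ and all integers $1 \leq k \leq \varepsilon_0m$.
\end{corollary}
\begin{proof}
Put $h = sk+d+1$.
For large $m$ we have $h \leq m$, and so $(m+h)!/m! \leq (2m)^h$.
Proposition~\ref{prop:insertion} then gives
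\begin{align*}
\rho_{m+h} - \sigma_m &\;\geq\; k\log\frac{\beta m}{k} + d^2sk \log m - d^2h\log(2m) \\
&\;=\; k\log\frac{m}{k} - k\big(d^2s\log 2 - \log\beta\big) - d^2(d+1)\log(2m) \, . \qedhere
\end{align*}
\end{proof}

\subsection{Growth constants}

\begin{theorem}\label{thm:constants}
For all $d \geq 2$ and $\Delta \geq 0$,
\[
\limsup_{n \to \infty} \frac{T_n^{1/n}}{n^{d^2}} \;\leq\; \limsup_{n \to \infty} \frac{(S_n^\Delta)^{1/n}}{n^{d^2}} \;<\; \limsup_{n \to \infty} \frac{R_n^{1/n}}{n^{d^2}} \;<\; \infty \, .
\]
\end{theorem}
\begin{proof}
Let $\rho = \limsup \rho_n/n$ and $\sigma = \limsup \sigma_n/n$.
By Lemma~\ref{lem:bounds}, $\rho$ is finite.
As $(n!)^{1/n}/n$ tends to $1/e$ and $T_n \leq S_n^\Delta$, it suffices to prove that $\sigma < \rho$.

Fix $0 < \varepsilon \leq \varepsilon_0$ and apply Corollary~\ref{cor:normalised} with $k = \lfloor \varepsilon m\rfloor$.
Dividing by $m$ and letting $m$ tend to infinity gives
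\[
(1+s\varepsilon)\rho \;\geq\; \sigma + \varepsilon\log(1/\varepsilon) - A\varepsilon \, .
\]
Hence $\rho - \sigma \geq \varepsilon\big(\log(1/\varepsilon) - A - s\rho\big)$, which is positive for small $\varepsilon$.
\end{proof}

\subsection{Comparing the counts at the same size}

Corollary~\ref{cor:normalised} bounds $\sigma_m$ by a later term of the sequence $(\rho_n)$.
To replace this term by $\rho_m$, we use the fact that the sequence can rise steeply only on a small set.

\begin{theorem}\label{thm:density}
For all $d \geq 2$, $\Delta \geq 0$ and $\delta > 0$ there is $c > 0$ such that, for every sufficiently large $N$, the inequality
\[
T_n \;\leq\; S_n^\Delta \;\leq\; e^{-cn} R_n
\]
holds for all but at most $\delta N$ of the integers $N \leq n < 2N$.
\end{theorem}
\begin{proof}
Choose $0 < \varepsilon \leq \min\{\varepsilon_0, 1/(2s)\}$ with
\[
\log(1/\varepsilon) \;\geq\; 12As/\delta + A + 2 \, .
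\]
Put $k = \lfloor \varepsilon N \rfloor$ and $h = sk+d+1$, so that $h \leq 2sk \leq N$ for large $N$.

By Lemma~\ref{lem:bounds}, the sequence $f_n = \rho_n + An$ is non-decreasing and satisfies $0 \leq f_n \leq 2An$.
Therefore
\[
\sum_{n=N}^{2N-1} (f_{n+h} - f_n) \;=\; \sum_{j=0}^{h-1} (f_{2N+j} - f_{N+j}) \;\leq\; h f_{3N} \;\leq\; 12AskN \, .
\]
The summands on the left are non-negative.
So for all but at most $\delta N$ of the integers $N \leq n < 2N$, we have
\[
\rho_{n+h} - \rho_n \;\leq\; f_{n+h} - f_n \;\leq\; 12Ask/\delta \, .
\]
For each such $n$, Corollary~\ref{cor:normalised} with $m = n$ yields
\[
\rho_n - \sigma_n \;\geq\; k\big(\log(1/\varepsilon) - A - 12As/\delta\big) - A\log n \;\geq\; 2k - A\log n \;\geq\; \varepsilon n/2
\]
once $N$ is large.
As $\rho_n - \sigma_n = \log(R_n/S_n^\Delta)$, we may take $c = \varepsilon/2$.
\end{proof}

\begin{remark}
Let $\omega(n)$ be any function tending to infinity.
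Since $\delta$ is arbitrary, Theorem~\ref{thm:density} shows that $T_n/R_n \leq e^{-n/\omega(n)}$ for all $n$ in a set of natural density one.
\end{remark}

\begin{corollary}\label{cor:all+n}
If $R_n^{1/n}/n^{d^2}$ converges, then there is $c>0$ such that $S_n^\Delta \leq e^{-cn}R_n$ for all sufficiently large $n$.
\end{corollary}
\begin{proof}
In the notation of the proof of Theorem~\ref{thm:constants}, the hypothesis says that $\rho_n/n$ tends to $\rho$.
Hence $\liminf (\rho_n - \sigma_n)/n \geq \rho - \sigma > 0$.
\end{proof}

\section{Further questions}\label{sec:questions}

We close with two problems suggested by the proofs.

The exceptional set in Theorem~\ref{thm:density} appears only because we cannot rule out sudden increases of $R_n$.
One realisation of an order type has $O(n^{d^2})$ extensions by a point, but different realisations may have different extensions.
\begin{question}
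Is $R_{n+1} = O(n^{d^2}R_n)$ for fixed $d$?
Does $R_n^{1/n}/n^{d^2}$ converge?
\end{question}
A positive answer to either part would remove the exceptional set.

Our argument depends on the fact that a defect can be created at a positive proportion of all vertices.
We do not know how to insert an arbitrary order type at a comparable cost.
\begin{question}
Fix an order type in $\RR^d$.
Do the order types that avoid it have a strictly smaller growth constant than the class of all order types?
\end{question}

\end{document}
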